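# A short proof of the Zhang–Feng classification of large non-trivial $d$-wise intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $d\ge3$, Zhang and Feng classified the maximal non-trivial $d$-wise intersecting families of $k$-subsets of $[n]$ that have more than $(k-d-\frac12)\binom{n-d}{k-d}$ members, with a companion theorem for $k=d+1$. We give a short, self-contained proof of both theorems that does not use the $\Delta$-system method. The proof also gives more. For $k\ge d+2$ the lower bound on $n$ drops from superexponential in $k$ to $O(d^2(k-d)^3)$. For $k=d+1$ we obtain a complete classification, with no hypothesis on $n$ or on the size of the family.

## 1. Introduction

A family $\mathcal F\subseteq\binom{[n]}k$ is *$d$-wise intersecting* if any $d$ of its members, not necessarily distinct, have a common point. It is *non-trivial* if no point lies in all members. It is *maximal* if no $k$-set can be added without destroying the $d$-wise intersecting property. Two families are *isomorphic* if a permutation of $[n]$ carries one to the other.

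Throughout the paper,
$$d\ge3,\qquad m=k-d\ge1,\qquad K=[d-1],\qquad P=[d,k-1],\qquad V=[k,n].$$
Thus $|P|=m$. We write $X+x$, $X-x$ and $xy$ for $X\cup\{x\}$, $X\setminus\{x\}$ and $\{x,y\}$. A graph is identified with its set of edges, so it has no isolated vertices.

### The families

Let $1\le\ell\le m+2$ and $L=[d,d+\ell-1]$. The family $\mathcal H_\ell$ consists of the $k$-sets that contain $K$ and meet $L$, together with the $k$-sets that contain $L$ and miss exactly one point of $K$. In particular, $\mathcal H_2$ consists of the $k$-sets that miss at most one point of $[d+1]$.

The other five families in the classification come from one construction. For $i\in K$ and a pair $e\subseteq V$, put
$$F_i(e)=(K-i)\cup P\cup e.$$
For a graph $G\subseteq\binom V2$, let $G^*$ be the set of pairs in $V$ that meet every edge of $G$. The family $\mathcal E(G)$ consists of

- the $k$-sets that contain $K$ and either meet $P$ or contain all vertices of $G$;
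- the sets $F_1(e)$ with $e\in G^*$;
- the sets $F_i(e)$ with $2\le i\le d-1$ and $e\in G$.

With $(w,x,y,z)=(k,k+1,k+2,k+3)$, the five families are as follows. The last four are used only when $d=3$.

| $\mathcal E(G)$ | $G$ | $G^*$ |
|---|---|---|
| $\mathcal G$ | one edge: $wx$ | all pairs meeting $wx$ |
| $\mathcal S$ | triangle: $wx,wy,xy$ | $wx,wy,xy$ |
| $\mathcal S_1$ | two-edge path: $wx,wy$ | $xy$ and all pairs containing $w$ |
| $\mathcal S_2$ | two disjoint edges: $wy,xz$ | $wx,xy,yz,zw$ |
| $\mathcal S_3$ | three-edge path: $wx,xy,yz$ | $wy,xy,xz$ |

Our $\mathcal H_\ell,\mathcal G,\mathcal S,\mathcal S_j$ are exactly the families $\mathcal H(k,d,\ell),\mathcal G(k,d),\mathcal S(k,3),\mathcal S_j(k,3)$ of Zhang and Feng [8].

### Results

**Theorem 1.** *Let $m\ge2$ and $n\ge d+d(d+1)m(m+2)^2$. Let $\mathcal F\subseteq\binom{[n]}k$ be a maximal non-trivial $d$-wise intersecting family with $|\mathcal F|>(m-\frac12)\binom{n-d}{m}$. Then one of the following holds.*

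1. *$\mathcal F$ is isomorphic to $\mathcal H_m$, $\mathcal H_{m+1}$, $\mathcal H_{m+2}$ or $\mathcal G$.*
2. *$k\le2d+1$ and $\mathcal F\cong\mathcal H_2$.*
3. *$d=3$ and $\mathcal F$ is isomorphic to $\mathcal S$ or $\mathcal S_1$.*
4. *$d=3$, $k\ge6$ and $\mathcal F$ is isomorphic to $\mathcal S_2$ or $\mathcal S_3$.*

**Theorem 2.** *Let $k=d+1$. Every maximal non-trivial $d$-wise intersecting family $\mathcal F\subseteq\binom{[n]}k$ is isomorphic to $\mathcal H_2$ or $\mathcal H_3$, unless $d=3$ and*
$$\mathcal F=\{X+y:y\in Y\}\cup\{Y+x:x\in X\}$$
*for two disjoint $3$-sets $X$ and $Y$.*

### Previous work and what is new

Zhang and Feng [8, Theorem 1.4] proved Theorem 1 for
$$n>d+2m^2(k^m-1)^k\,k!.$$
Our range contains theirs, because $k!\ge d(d+1)$ and $(k^m-1)^k\ge k^2\ge(m+2)^2$. For $k=d+1$ they proved that $\mathcal F$ is isomorphic to $\mathcal H_2$ or $\mathcal H_3$ when $n>(d+1)^2$ and $|\mathcal F|>3d(d+1)$ [8, Theorem 1.5]. This follows from Theorem 2, since the exceptional family has only six members.

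Earlier, O'Neill and Verstraëte [6] determined the largest non-trivial $d$-wise intersecting families for large $n$, confirming a conjecture of Hilton and Milner [5]. Balogh and Linz [1] and Cao, Lu, Lv and Wang [2] obtained better ranges of $n$ from theorems on families in which any two members share $d-1$ points. Large maximal families of that kind were classified by Cao, Lv and Wang [3], and recently in a further range of $n$ by Wen and Lv [7]. Those classifications stop at size $(m+1+o(1))\binom nm$. They therefore do not reach $\mathcal G$, $\mathcal S$ and the $\mathcal S_j$, which for $m\ge2$ have size $(m+o(1))\binom nm$.

The only previous proof of the Zhang–Feng theorems that I know is the original one. It uses the sunflower lemma, five lemmas on kernels of $\Delta$-systems, and a long nested case analysis for each of the two theorems. The present proof makes three simplifications.

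- One direct count (Lemma 3) replaces all of the $\Delta$-system machinery.
- One rule about edges that meet in a single point, together with the construction $\mathcal E(G)$, reduces the structural analysis to a few paragraphs (Lemma 4).
- The same Lemma 4 applies when $k=d+1$, so the second case analysis is not needed.

Several ingredients are borrowed, and all are proved below. Inequality (1) is [6, Lemma 2]. The count is the standard branching argument, which goes back at least to Erdős and Lovász [4] and is applied to $t$-covers in [3]. The dichotomy for cores in Section 5 is folklore. The auxiliary graphs $G_i$ in Section 4 were introduced in [8].

## 2. Preliminaries

*The listed families are $d$-wise intersecting.* In each of them, every member misses at most one point of $K$. Suppose that $d$ members have no common point in $K$. We can number them $A_1,\dots,A_d$ so that $i\notin A_i$ for each $i\in K$. Put $I=A_1\cap\dots\cap A_{d-1}$.

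- In $\mathcal H_\ell$, the set $I$ contains $L$, and $A_d$ meets $L$.
- In $\mathcal E(G)$, where $|G|=1$ or $d=3$, the set $I$ contains $P$ and a vertex of $G$. The set $A_d$ meets $P$ or contains all vertices of $G$.

In both cases $A_d$ meets $I$, as required.

From now on, $\mathcal F\subseteq\binom{[n]}k$ is a maximal non-trivial $d$-wise intersecting family, and "member" means a member of $\mathcal F$. By maximality, to prove that $\mathcal F$ is isomorphic to a listed family, it suffices to prove that it is contained in a copy of that family.

For any members $A_1,\dots,A_j$ with $j\le d$, we have
$$|A_1\cap\dots\cap A_j|\ge d-j+1.\tag{1}$$
Otherwise we could add, for each common point, a member missing that point, and obtain at most $d$ members with empty intersection.

Call a set a *cover* if it shares at least $d-1$ points with every member. By (1), every member is a cover. By non-triviality, every cover has at least $d$ points. A *core* is a cover of size $d$, that is, a $d$-set of which every member misses at most one point.

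## 3. A large family has many cores

**Lemma 3.** *Under the hypotheses of Theorem 1, there are at least $m$ cores.*

*Proof.* Put $N=\binom{n-d}m$, and call a set *free* if it contains no core. Each core lies in at most $N$ members and $|\mathcal F|>(m-\frac12)N$, so it suffices to show that at most $N/2$ members are free. We may assume that some member is free. Let $C$ be a free cover of the least possible size $s$. Then $d+1\le s\le k$.

For each set $X$ that is not a cover, fix a member $A$ with $|A\cap X|\le d-2$, and fix a set $Y(X)$ of $m+2$ points of $A\setminus X$. Since $|A\setminus Y(X)|=d-2$ and $A$ is a cover, every member meets $Y(X)$.

Let $F$ be a free member. Start with a $(d-1)$-subset $X$ of $F\cap C$. As long as $|X|<s$, the free set $X$ is not a cover, so we can add to it a point of $F\cap Y(X)$. Hence every free member contains a set from a fixed list of at most $\binom s{d-1}(m+2)^{s-d+1}$ sets of size $s$. The number of free members is therefore at most
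$$h(s)=\binom s{d-1}(m+2)^{s-d+1}\binom{n-s}{k-s}.$$
For $d+1\le r<k$,
$$\frac{h(r+1)}{h(r)}=\frac{r+1}{r-d+2}\,(m+2)\,\frac{k-r}{n-r}\le\frac{d(m+2)m}{n-d}\le1.$$
Consequently
$$h(s)\le h(d+1)=\frac{d(d+1)m(m+2)^2}{2(n-d)}\,N\le\frac N2.\qquad\square$$

## 4. The structure lemma

The next lemma holds for every $m\ge1$, with no assumption on $n$ or $|\mathcal F|$.

**Lemma 4.** *Suppose that $K+p$ is a core for every $p\in P$. Then either $\mathcal F$ is isomorphic to one of $\mathcal H_m,\mathcal H_{m+1},\mathcal H_{m+2},\mathcal G$, or $d=3$ and $\mathcal F\cong\mathcal E(G)$, where $G$ is one of the last four graphs in the table and has at most $m+1$ vertices.*

*Proof.* A member that misses $i\in K$ contains all the other points of each core $K+p$, so it has the form $F_i(e)$. Put
$$G_i=\{e:F_i(e)\in\mathcal F\}\qquad(i\in K),$$
and call these pairs the edges of *colour* $i$. An edge may have several colours. By non-triviality, no $G_i$ is empty.

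Let $\mathcal R$ be the set of members disjoint from $P$. Each of them consists of $K$ and $m+1$ points of $V$. All remaining members contain $K$ and meet $P$, so they belong to every family named in the lemma. We shall relabel points only within $K$ and within $V$, so only $\mathcal R$ and the graphs $G_i$ need attention.

If $\mathcal R=\emptyset$, then $\mathcal F\subseteq\mathcal H_m$. Assume that $\mathcal R\ne\emptyset$. Intersecting $R\in\mathcal R$ with $F_1(e_1),\dots,F_{d-1}(e_{d-1})$ gives
$$R\cap e_1\cap\dots\cap e_{d-1}\ne\emptyset\qquad\text{for all }R\in\mathcal R\text{ and }e_i\in G_i.\tag{2}$$
Call a point of $V$ *forced* if it lies in every $R\in\mathcal R$. From (2) we read off the following.

> **Rule.** Edges of different colours meet. If they meet in exactly one point, then that point is forced and lies in every edge of every third colour.

**Step 1: all edges have a common point.** Suppose that all the $G_i$ consist of the same single edge $e$. By (2), $\mathcal F$ lies in the copy of $\mathcal H_{m+2}$ with $L=P\cup e$.

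Otherwise there are two distinct edges of different colours, say $e\in G_1$ and $g\in G_2$. They meet in a forced point $a$. If every edge contains $a$, then $\mathcal F$ lies in the copy of $\mathcal H_{m+1}$ with $L=P+a$.

**Step 2: the family $\mathcal G$.** We may now assume that some edge $f$ misses $a$. By the Rule its colour is $1$ or $2$, and by symmetry we may take $f\in G_1$. Writing $g=ab$, we have
$$e,f\in G_1,\qquad e\cap g=\{a\},\qquad f\cap g=\{b\}.\tag{3}$$
So $a$ and $b$ are both forced. If $G_2=\dots=G_{d-1}=\{g\}$, it follows that $\mathcal F\subseteq\mathcal E(\{g\})\cong\mathcal G$.

This always happens when $d\ge4$. Indeed, the Rule applied to (3) gives $G_3=\dots=G_{d-1}=\{g\}$. Applying it again, with $g$ now regarded as an edge of colour $3$, gives $G_2=\{g\}$.

**Step 3: the remaining families.** We are left with $d=3$ and $|G_1|,|G_2|\ge2$.

Suppose first that no two edges are disjoint. By (3), the edges $e,f,g$ form a triangle $G$, and there can be no other edge. Since $G_2$ contains $e$ or $f$, the third vertex of the triangle is forced as well. Hence $\mathcal F\subseteq\mathcal E(G)\cong\mathcal S$.

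Suppose instead that two edges are disjoint. They have the same colour, which we may take to be $1$ after exchanging the two colours if necessary. Every edge of $G_2$ has one end in each of them. So $G_2$ is a subgraph of a $4$-cycle, and all its vertices are forced. Since also $G_1\subseteq G_2^*$, we have $\mathcal F\subseteq\mathcal E(G_2)$. If $G_2$ is a two-edge path, two disjoint edges or a three-edge path, we obtain $\mathcal S_1$, $\mathcal S_2$ or $\mathcal S_3$, respectively. If $G_2$ is the whole cycle, then $G_1$ consists of its two diagonals, and exchanging the colours gives $\mathcal S_2$.

In every case of Step 3, all vertices of the graph are forced, so there are at most $m+1$ of them. $\square$

## 5. Proof of Theorem 1

Any $d-1$ members have a common point in any given core, because each misses at most one of its $d$ points. By maximality, every $k$-set containing a core is therefore a member. It follows that distinct cores $D$ and $D'$ satisfy $|D'\setminus D|=1$. Otherwise, since $n\ge k+2$, some member containing $D$ would miss two points of $D'$.

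By Lemma 3 there are at least $m\ge2$ cores. Relabel so that two of them are $K+x$ and $K+y$.

If every core contains $K$, relabel so that $m$ of the cores are the sets $K+p$ with $p\in P$. Lemma 4 then gives conclusion 1, 3 or 4. Here $\mathcal S_2$ and $\mathcal S_3$ require $m+1\ge4$, that is, $k\ge6$.

Otherwise some core misses a point $i\in K$. It contains all other points of both $K+x$ and $K+y$, so it equals $M-i$, where $M=K+x+y$. Any two points of $M$ lie together in one of the three cores $M-x$, $M-y$, $M-i$. Hence every member misses at most one point of $M$, and $\mathcal F\cong\mathcal H_2$. Finally,
$$\left(m-\tfrac12\right)\binom{n-d}m<|\mathcal F|\le(d+1)\binom{n-d}m$$
gives $m\le d+1$, that is, $k\le2d+1$. This is conclusion 2. $\square$

## 6. Proof of Theorem 2

Here $m=1$. If there is a core, label it $[d]=K\cup P$. By Lemma 4, $\mathcal F$ is isomorphic to $\mathcal H_1$, $\mathcal H_2$, $\mathcal H_3$ or $\mathcal G$, since the other four graphs have more than two vertices. The family $\mathcal H_1$ is trivial. For $m=1$, the family $\mathcal G$ consists of the $k$-sets that contain $[2,d]$ and meet $\{1,d+1,d+2\}$, together with the sets $[d+2]-i$ for $i\in[2,d]$. Thus $\mathcal G\cong\mathcal H_3$, and we are done in this case.

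Now suppose that there is no core. If every two members shared at least $d$ points, any $d$-subset of a member would be a core. So, by (1), we may relabel so that there are members $A=K\cup\alpha$ and $B=K\cup\beta$, where $\alpha=aa'$ and $\beta=bb'$ are disjoint pairs.

By (1) with $j=3$, every member misses at most one point of $K=A\cap B$. Give a member *colour* $i$ if it misses $i\in K$. Every colour occurs, by non-triviality. Two members of different colours share only $d-3$ points of $K$. Applying (1) to them and $A$, and then to them and $B$, shows that they share a point of $\alpha$ and a point of $\beta$.

Since neither $K+a$ nor $K+a'$ is a core, there are coloured members $F\not\ni a$ and $F'\not\ni a'$. They share no point of $\alpha$, so they have the same colour $i$. Every member of another colour meets both of them inside $\alpha$, and so contains $\alpha$. In the same way, there is a colour $j$ such that every member of another colour contains $\beta$.

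A coloured member has only three points outside $K$, so it cannot contain $\alpha\cup\beta$. Hence $i$ and $j$ are the only colours, which means that $i\ne j$ and $d=3$.

Put $X=\alpha+i$ and $Y=\beta+j$. A member of colour $i$ contains $Y$ and meets $\alpha$, so the members of colour $i$ are exactly $F=Y+a'$ and $F'=Y+a$. Likewise, those of colour $j$ are exactly $X+b$ and $X+b'$. The intersections of a member of colour $i$ with a member of colour $j$ are $ab$, $ab'$, $a'b$ and $a'b'$. A member containing $K$ meets all four of these pairs, so it contains $\alpha$ or $\beta$. It is therefore $A=X+j$ or $B=Y+i$. Thus $\mathcal F$ is the stated six-member family. $\square$

**Remark.** The exception does occur. The minimal intersections of two of its members are $X$, $Y$ and the pairs $xy$ with $x\in X$ and $y\in Y$. The $4$-sets meeting all of these are exactly its six members. So it is a maximal non-trivial $3$-wise intersecting family for every $n\ge6$.
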